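\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\Pow}{\mathcal P}
\newcommand{\En}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\di}[1]{\langle #1\rangle}

\begin{document}

\title{The union-closed conjecture for families of density $17/48$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frankl's conjecture asks for an element lying in at least half the members of a union-closed family. For families of subsets of $[n]$, it was verified by Eccles when there are at least $(\frac23-\frac1{104})2^n$ members, and by Karpas when there are at least $(\frac12-c)2^n$, for a small unspecified $c>0$. We prove it for all families with at least $\frac{17}{48}2^n$ members. The main tool is a new edge-isoperimetric inequality in the cube, which holds for densities from $\frac{17}{48}=\frac13+\frac1{48}$ to $\frac12$ and fails at densities just below $\frac13$. We also remove the dependence on $n$ from Eccles's stability theorem for simply rooted families, as he conjectured could be done, and we disprove his conjecture about the sharp form of that theorem.
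\end{abstract}

\section{Introduction}
Write $\Pow(n)$ for the power set of $[n]=\{1,\dots,n\}$. A family $\A\subseteq\Pow(n)$ is \emph{union-closed} if it contains the union of any two of its members, and $\deg_\A(i)$ is the number of its members which contain $i$. Frankl's \emph{union-closed conjecture} says that a union-closed family with a non-empty member has $\deg_\A(i)\ge|\A|/2$ for some $i$. Gilmer \cite{Gil} proved this with a positive constant in place of $\frac12$. The constant was soon raised to $(3-\sqrt5)/2$ \cite{AHS,ChLo,Peb,Saw}, and the best values reported so far are a little below $0.383$ \cite{CoSa,Jia}.

We are interested in the exact conjecture for families which fill a constant proportion of $\Pow(n)$. Let $||\F||=\sum_{A\in\F}|A|$ be the \emph{total size} of a family $\F$, and let $\I(m)$ consist of the first $m$ sets in the colex order. Sharpening a theorem of Reimer \cite{Rei}, Balla, Bollob\'as and Eccles \cite{BaBoEc} found the least total size of a union-closed family with a given number of members, and deduced the conjecture for $|\A|\ge\frac232^n$. Eccles \cite{Ecc} proved a stability version of their result. From it he showed that if a counterexample omits $m$ sets of $\Pow(n)$ then
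\begin{equation}\label{eq_eccles}
||\I(m)||>m(n/2-1+c_1)
\end{equation}
with $c_1=1/24$, and hence that the conjecture holds for $|\A|\ge(\frac23-\frac1{104})2^n$. The strongest result we know in this direction is due to Karpas \cite{Kar}; see Gendler \cite{Gen} for a weighted version of the case $|\A|\ge 2^{n-1}$.

\begin{theorem}[Karpas]\label{thm_karpas}
For some absolute constant $c>0$, the union-closed conjecture is true whenever $\A\subseteq\Pow(n)$ and $|\A|\ge(\frac12-c)2^n$.
\end{theorem}

The constant here comes from the theorems of Friedgut, Kalai and Naor and of Kindler and Safra, which describe Boolean functions very close to polynomials of degree one or two. The argument is therefore confined to densities near $\frac12$. Our main result goes well below this.

\begin{theorem}\label{thm_main}
Let $n\ge1$, and let $\A\subseteq\Pow(n)$ be union-closed with $|\A|\ge\frac{17}{48}2^n$. Then some element of $[n]$ lies in at least half the sets of $\A$.
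\end{theorem}

\begin{corollary}\label{cor_main}
If a counterexample to the union-closed conjecture in $\Pow(n)$ omits $m$ sets, then \eqref{eq_eccles} holds with $c_1=15/31$.
\end{corollary}

As in \cite{Kar}, we play an upper bound for the edge boundary of a counterexample against a lower bound. The upper bound is Karpas's. The new ingredient is the lower bound, Theorem \ref{thm_iso}, which applies to arbitrary families and builds on the isoperimetric inequality of Ellis and Leader \cite{ElLe} for families closed under complementation. Theorem \ref{thm_iso} fails just below density $\frac13$, so $\frac{17}{48}$ is within $\frac1{48}$ of the limit of this approach. We have not been able to close that gap.

We also strengthen the stability theorem of \cite{Ecc}. A set $B\in\B$ is \emph{rooted at} $i\in B$ if every subset of $B$ containing $i$ belongs to $\B$. The family $\B$ is \emph{simply rooted} if each of its non-empty sets has a root; such families are exactly the complements in $\Pow(n)$ of union-closed families. Write $\B_S$ for the family of sets of $\B$ with a root in $S$. Eccles showed that if $\B$ is simply rooted, $|\B|=m$ and $|\B_{\{i\}}|<pm$ for all $i$, where $p\le1$, then
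\[
||\B||\le||\I(m)||+m-\frac m{2^n}\cdot\frac{(1-p^2)m}{8}.
\]
He conjectured that a bound of this kind holds without the factor $m/2^n$. This is correct.

\begin{theorem}\label{thm_stability}
There is an absolute constant $c>0$ with the following property. If $\B\subseteq\Pow(n)$ is simply rooted, $|\B|=m$ and $M=\max_i|\B_{\{i\}}|$, then
\[
||\B||\le||\I(m)||+m-c(m-M).
\]
\end{theorem}

Conjecture 1 of \cite{Ecc} asserts that one may take $c=1$. We shall see that this is false: necessarily $c\le\frac23$.

Section \ref{sec_defs} fixes notation, and Section \ref{sec_state} states the isoperimetric inequality. That inequality and Theorem \ref{thm_main} are proved in Section \ref{sec_proofs}, apart from some estimates for the Takagi function, which are given in Section \ref{sec_takagi} along with Corollary \ref{cor_main}. Section \ref{sec_stability} deals with simply rooted families, and Section \ref{sec_further} with what remains open.

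\section{Definitions}\label{sec_defs}
We write $A+i$ for $A\cup\{i\}$, $A-i$ for $A\setminus\{i\}$ and $\overline A$ for $[n]\setminus A$. The \emph{density} of $\F\subseteq\Pow(n)$ is $\mu(\F)=|\F|/2^n$. We put $\overline\F=\{\overline A:A\in\F\}$, and call $\F$ \emph{antipodal} if $\overline\F=\F$.

The \emph{edges} of the cube are the pairs $\{A,A+i\}$ with $i\notin A$; such an edge has direction $i$ and lower end $A$. Let $2^n\partial(\F)$ be the number of edges with exactly one end in $\F$, and let $2^n\partial^+(\F)$ be the number of these for which that end is the lower one. Checking one edge at a time gives
\begin{equation}\label{eq_submod}
\partial(\F\cup\G)+\partial(\F\cap\G)\le\partial(\F)+\partial(\G).
\end{equation}
The \emph{bias} of $i$ in $\F$ is
\[
\beta_i=\beta_i(\F)=2^{-n}\bigl(|\F|-2\deg_\F(i)\bigr).
\]
Thus $|\beta_i|\le\mu(\F)$, and in a counterexample to the union-closed conjecture every bias is positive.

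\begin{observation}\label{obs_bias}
Every $\F\subseteq\Pow(n)$ satisfies $2\partial^+(\F)=\partial(\F)+\sum_i\beta_i$.
\end{observation}
\begin{proof}
Among the edges of direction $i$, those with only their lower end in $\F$ outnumber those with only their upper end in $\F$ by $2^n\beta_i$. Now sum over $i$.
\end{proof}

We use only the basic identities of Fourier analysis on the cube, for which see \cite{ODo}. Expectations are over a uniformly random set $A$. For $f:\Pow(n)\to\mathbb R$ let $\hat f(S)=\E\,f(A)(-1)^{|A\cap S|}$. Then $\Var f=\sum_{S\ne\emptyset}\hat f(S)^2$, and the \emph{energy} of $f$ is
\[
\En(f)=2^{-n}\sum_{\text{edges }\{A,B\}}(f(A)-f(B))^2=2\sum_S|S|\hat f(S)^2.
\]
The function $\overline f(A)=f(\overline A)$ has Fourier coefficients $(-1)^{|S|}\hat f(S)$. If $f$ is the indicator of a family $\F$ of density $\alpha$, then $\En(f)=\partial(\F)$, $\hat f(\{i\})=\beta_i$ and $\Var f=\alpha(1-\alpha)$. It follows that $\sum_i\beta_i^2\le\frac14$ and
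\begin{equation}\label{eq_parseval}
\partial(\F)\ge4\alpha(1-\alpha)-2\sum_i\beta_i^2.
\end{equation}

Let $\di x$ be the distance from $x$ to the nearest integer. We shall need the \emph{Takagi function} $\tau$ and two relatives of it:
\[
\tau(x)=\sum_{k\ge0}2^{-k}\di{2^kx},\qquad
\rho(x)=\di x(1-\di x),\qquad
\kappa(x)=\tau(x)-\rho(x).
\]
All three are even, non-negative, of period $1$, and zero at the integers. We evaluate them only at dyadic rationals. Since $\di x+\frac12\di{2x}\le\frac12$, with equality on $[\frac14,\frac34]$, we have $\tau\le\frac23$, and
\begin{align}
\tau(x)&=\di x+\tfrac12\tau(2x)&&\text{for all }x,\label{eq_tau1}\\
\tau(x)&=\tfrac12+\tfrac14\tau(4x)&&\text{for }\tfrac14\le x\le\tfrac34.\label{eq_tau2}
\end{align}

In the \emph{colex order}, $A$ precedes $B$ when the largest element of $A\triangle B$ lies in $B$. A \emph{down-set} is a family closed under taking subsets. A down-set $\D$ spans $||\D||$ edges, so
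\begin{equation}\label{eq_down}
2^n\partial(\D)=n|\D|-2||\D||.
\end{equation}
The initial segments $\I(m)$ are down-sets, and it is well known that
\begin{equation}\label{eq_colex}
\partial(\I(m))=\tau(m/2^n)\qquad(0\le m\le2^n).
\end{equation}
Indeed, split the cube according to whether a set contains $n$. One half of $\I(m)$ is empty or full, the other is again an initial segment, and $2^n\di{m/2^n}$ boundary edges have direction $n$. So \eqref{eq_colex} follows from \eqref{eq_tau1} by induction.

\section{Boundaries of families with small biases}\label{sec_state}
By \eqref{eq_colex}, there are families of every density with $\partial\le\frac23$. But these examples have an element of large bias. The next result shows that, over a wide range of densities, any saving below $1$ in the boundary must be paid for by the biases.

\begin{theorem}\label{thm_iso}
Let $\F\subseteq\Pow(n)$ satisfy $\frac{17}{48}\le\mu(\F)\le\frac12$. Then
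\[
\partial(\F)+\sum_{i=1}^n|\beta_i|\ge1.
\]
If $n\ge2$ and no $\beta_i$ is zero, the inequality is strict.
\end{theorem}

Equality holds for $\{A:1\notin A\}$ and for $\{A:|A\cap\{1,2\}|\ne1\}$. The number $\frac{17}{48}$ cannot be replaced by anything smaller than $\frac13$. To see this, let $x=(1-4^{-k})/3$, so that $\tau(x)=2x$ by \eqref{eq_tau2} and induction on $k$. For $n>2k$, let $\F$ be the union of $\I(2^{n-1}x)$ and $\overline{\I(2^{n-1}x)}$. These two parts are disjoint and no edge joins them. So $\F$ has density $x$, all its biases are zero, and
\[
\partial(\F)=2\tau(x/2)=x+\tau(x)=3x<1.
\]

\section{Proofs of the main results}\label{sec_proofs}
Here is the plan for Theorem \ref{thm_iso}. If some bias is large then \eqref{eq_parseval} is enough. Otherwise we consider how far $\F$ is from being antipodal. If it is close, we compare $\F$ with the antipodal families $\F\cap\overline\F$ and $\F\cup\overline\F$, whose boundaries are large. If it is far, the indicator of $\F$ has a good deal of Fourier weight on sets of odd size. Small biases force this weight onto sets of size at least $3$, where it is expensive. Both cases rely on a single inequality for integer-valued functions, Lemma \ref{lem_integer}.

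Define
\[
\Psi(x)=4x(1-x)+\tfrac14\kappa(4x).
\]
The following lemma contains all the calculation we need. It is proved in Section \ref{sec_takagi}.

\begin{lemma}\label{lem_calc}
Let $u$, $t$, $\alpha$ and $s$ be dyadic rationals with $\frac{17}{48}\le\alpha\le\frac12$ and $0\le s\le\frac1{16}$. Then
\begin{enumerate}
\item\label{it_two} $\kappa(u)\le\frac12\bigl(\kappa(u+t)+\kappa(u-t)\bigr)+\rho(t)$,
\item\label{it_far} $4\alpha(1-\alpha)+\frac1{16}\kappa(8\alpha)\ge\frac{15}{16}$,
\item\label{it_near} $\Psi(\alpha-s)+\Psi(\alpha+s)\ge2$.
\end{enumerate}
\end{lemma}

\subsection{Integer-valued functions}
Let $w_0=0$ and $w_k=2\lfloor(k-1)/2\rfloor$ for $k\ge1$, so that the sequence $(w_k)$ begins $0,0,0,2,2,4,4$. Set
\[
K(h)=\sum_Sw_{|S|}\hat h(S)^2.
\]
An integer-valued function of degree at most two has its mean in $\frac14\mathbb Z$. The next lemma is a quantitative form of this fact.

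\begin{lemma}\label{lem_integer}
Every $h:\Pow(n)\to\mathbb Z$ satisfies $K(h)\ge\frac18\kappa(4\E h)$.
\end{lemma}
\begin{proof}
We use induction on $n$. When $n=0$ both sides vanish. For $n\ge1$, define $h_0(A)=h(A)$ and $h_1(A)=h(A+n)$ on $\Pow(n-1)$. For $S\subseteq[n-1]$ we have
\[
\hat h_0(S)=\hat h(S)+\hat h(S+n),\qquad\hat h_1(S)=\hat h(S)-\hat h(S+n).
\]
The difference $w_{k+1}-w_k$ is $2$ when $k$ is even and positive, and is $0$ otherwise. Therefore
\begin{equation}\label{eq_increment}
K(h)-\tfrac12\bigl(K(h_0)+K(h_1)\bigr)=2\sum_{\substack{\emptyset\ne S\subseteq[n-1]\\|S|\text{ even}}}\hat h(S+n)^2.
\end{equation}

Let $g=h_0-h_1$ and $G=g+\overline g$, with complements taken in $[n-1]$. Then $\hat G(S)$ is $4\hat h(S+n)$ for $|S|$ even, and is zero for $|S|$ odd. So the right-hand side of \eqref{eq_increment} equals $\frac18\Var G$.

Put $u=4\E h$ and $t=\E G=4\hat h(\{n\})$, so that $4\E h_0=u+t$ and $4\E h_1=u-t$. As $G$ takes integer values, $(G-j)(G-j-1)\ge0$ for $j=\lfloor t\rfloor$. Taking expectations gives
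\[
\Var G\ge(t-j)(j+1-t)=\rho(t).
\]
The induction hypothesis and Part \ref{it_two} of Lemma \ref{lem_calc} now yield
\[
8K(h)\ge\tfrac12\bigl(\kappa(u+t)+\kappa(u-t)\bigr)+\rho(t)\ge\kappa(u).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor_even}
If $h:\Pow(n)\to\mathbb Z$ and $\overline h=h$, then
\[
\En(h)\ge4\Var h+\tfrac14\kappa(4\E h).
\]
In particular, every antipodal family $\G$ has $\partial(\G)\ge\Psi(\mu(\G))$.
\end{corollary}
\begin{proof}
Only sets of even size have non-zero coefficients, and $2k=4+2w_k$ for even $k\ge2$. Hence $\En(h)=4\Var h+2K(h)$.
\end{proof}

The statement about families is the theorem of Ellis and Leader \cite{ElLe} in analytic form. Their proof also passes through a statement about objects which need not be antipodal. We shall need the corollary for a function with three values as well.

\subsection{Proof of Theorem \ref{thm_iso}}
We first derive two lower bounds for the boundary of an arbitrary family.

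\begin{lemma}\label{lem_two_bounds}
Let $\F\subseteq\Pow(n)$, $\alpha=\mu(\F)$ and $s=\mu(\F\setminus\overline\F)$. Then
\begin{align}
\partial(\F)&\ge\tfrac12\bigl(\Psi(\alpha-s)+\Psi(\alpha+s)\bigr),\label{eq_near}\\
\partial(\F)&\ge4\alpha(1-\alpha)+\tfrac1{16}\kappa(8\alpha)+s-4\sum_i\beta_i^2.\label{eq_far}
\end{align}
\end{lemma}
\begin{proof}
The families $\F\cap\overline\F$ and $\F\cup\overline\F$ are antipodal, with densities $\alpha-s$ and $\alpha+s$. Since $\partial(\overline\F)=\partial(\F)$, inequality \eqref{eq_near} follows from \eqref{eq_submod} and Corollary \ref{cor_even}.

For \eqref{eq_far}, let $f$ be the indicator of $\F$, and let $f_e=(f+\overline f)/2$ and $f_o=(f-\overline f)/2$. These are the parts of the Fourier expansion of $f$ on sets of even and of odd size, so $\partial(\F)=\En(f_e)+\En(f_o)$. The function $f_o$ equals $\pm\frac12$ on a family of density $2s$ and vanishes elsewhere. Hence $\E f_o^2=s/2$ and $\Var f_e=\alpha(1-\alpha)-s/2$.

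Apart from its coefficients $\beta_i$ on singletons, $f_o$ has non-zero coefficients only on sets of size at least $3$. Thus
\[
\En(f_o)\ge2\sum_i\beta_i^2+6\Bigl(\frac s2-\sum_i\beta_i^2\Bigr)=3s-4\sum_i\beta_i^2.
\]
Applying Corollary \ref{cor_even} to $2f_e$, which is integer-valued with mean $2\alpha$, gives
\[
\En(f_e)\ge4\Var f_e+\tfrac1{16}\kappa(8\alpha)=4\alpha(1-\alpha)-2s+\tfrac1{16}\kappa(8\alpha).
\]
The sum of these two bounds is \eqref{eq_far}.
\end{proof}

Now let $\F$ be as in Theorem \ref{thm_iso}, with $\alpha$ and $s$ as in the lemma. Write $L=\partial(\F)+\sum_i|\beta_i|$. There are three cases.

Suppose first that $|\beta_j|\ge\frac14$ for some $j$. By \eqref{eq_parseval},
\[
L\ge1-(1-2\alpha)^2+\sum_i|\beta_i|(1-2|\beta_i|),
\]
and every term of the sum is non-negative. The function $x(1-2x)$ decreases on $[\frac14,\frac12]$, and $|\beta_j|\le\alpha$. So the $j$th term is at least $\alpha(1-2\alpha)$, which is at least $(1-2\alpha)^2$ because $\frac13\le\alpha\le\frac12$. Hence $L\ge1$. If $n\ge2$ and no bias is zero, then $\sum_i\beta_i^2\le\frac14$ forces $0<|\beta_i|<\frac12$ for all $i$. The terms with $i\ne j$ are then positive, and $L>1$.

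Suppose next that $|\beta_i|<\frac14$ for all $i$, and that $s\ge\frac1{16}$. By \eqref{eq_far} and Part \ref{it_far} of Lemma \ref{lem_calc},
\[
L\ge1+\sum_i|\beta_i|(1-4|\beta_i|)\ge1,
\]
and the last inequality is strict if some bias is non-zero.

In the remaining case $s<\frac1{16}$. Then \eqref{eq_near} and Part \ref{it_near} of Lemma \ref{lem_calc} give $\partial(\F)\ge1$. So $L\ge1$, again strictly if some bias is non-zero.\qed

\subsection{Proof of Theorem \ref{thm_main}}
Union-closedness enters only through the following result of Karpas \cite{Kar}, who deduced the bound $\frac12$ from a theorem of Kotlov \cite{Kot}. To keep the argument self-contained we include a proof, in which Huang's signed adjacency matrix \cite{Hua} takes the place of Kotlov's theorem.

\begin{lemma}[Karpas]\label{lem_upper}
If $\A\subseteq\Pow(n)$ is union-closed, then
\[
\partial^+(\A)\le\min\{1-\mu(\A),\tfrac12\}.
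\]
\end{lemma}
\begin{proof}
Let $\U_i=\{B\notin\A:i\in B,\ B-i\in\A\}$ and $\U=\bigcup_i\U_i$. The $\U_i$ are disjoint, since $(B-i)\cup(B-j)=B$ for $i\ne j$. So $\partial^+(\A)=\mu(\U)\le1-\mu(\A)$.

No edge joins $\U_i$ to $\U_j$ when $i\ne j$. For suppose that $B\in\U_i$ and $B+k\in\U_j$, where $k\notin B$. Then $j\ne k$, as $B\notin\A$. So $B+k$ is the union of $B-i$ and $(B+k)-j$, and hence lies in $\A$, which is a contradiction.

Define operators on the real functions on $\Pow(n)$ by
\[
(\Gamma_iv)(A)=(-1)^{|A\cap[i-1]|}\,v(A\triangle\{i\}),\qquad\Gamma=\Gamma_1+\dots+\Gamma_n.
\]
The $\Gamma_i$ are symmetric, square to the identity and anticommute. Hence $\Gamma^2=nI$ and $(\Gamma-\Gamma_i)^2=(n-1)I$. As $\Gamma$ has trace zero, its eigenvalue $\sqrt n$ has multiplicity $2^{n-1}$.

If $|\U|>2^{n-1}$, some non-zero $v$ in this eigenspace is supported on $\U$. Write $v=\sum_iv_i$ with $v_i$ supported on $\U_i$. We have $v_i\cdot\Gamma v_j=0$ for $i\ne j$. Also $v_i\cdot\Gamma_iv_i=0$, because every set in $\U_i$ contains $i$. Therefore
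\[
\sqrt n\,|v|^2=v\cdot\Gamma v=\sum_iv_i\cdot(\Gamma-\Gamma_i)v_i\le\sqrt{n-1}\,|v|^2,
\]
which is impossible.
\end{proof}

Suppose that $\A$ is a counterexample to Theorem \ref{thm_main}, with density $\alpha\ge\frac{17}{48}$. The case $n=1$ is trivial, so $n\ge2$, and every bias of $\A$ is positive. If $\alpha\le\frac12$, then Observation \ref{obs_bias} and Theorem \ref{thm_iso} give
\[
2\partial^+(\A)=\partial(\A)+\sum_i\beta_i>1.
\]
If $\alpha>\frac12$ we argue as in \cite{Kar}: we have $0<\beta_i<\frac12$ for all $i$, so by \eqref{eq_parseval}
\[
2\partial^+(\A)\ge4\alpha(1-\alpha)+\sum_i\beta_i(1-2\beta_i)>2(1-\alpha).
\]
Either conclusion contradicts Lemma \ref{lem_upper}.\qed

\section{Bounding the Takagi function}\label{sec_takagi}
We now prove Lemma \ref{lem_calc} and Corollary \ref{cor_main}. All variables in the next three lemmas are dyadic rationals, and the inductions are on the least common denominator of the variables. The first lemma is a slight variant of an inequality of Hart \cite{Hart}, which was proved in terms of $\tau$ by Boros \cite{Bor}.

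\begin{lemma}\label{lem_midpoint}
Let $D(u,t)=\tau(u)-\frac12\bigl(\tau(u+t)+\tau(u-t)\bigr)$. Then
\[
D(u,t)\le\min\{\di u,\di t\}.
\]
\end{lemma}
\begin{proof}
This is clear if $u$ and $t$ are integers. In general $D(u,t)=D(a,b)$, where $a=\di u$ and $b=\di t$, and \eqref{eq_tau1} gives
\[
D(a,b)=e+\tfrac12D(2a,2b),\qquad\text{where }e=a-\tfrac12|a-b|-\tfrac12\di{a+b}.
\]
If $a+b\le\frac12$ then $e=a-\max\{a,b\}\le0$, and by induction $\frac12D(2a,2b)\le\min\{a,b\}$. If $a+b>\frac12$ then $e=a-\frac12+\min\{a,b\}$, and by induction $\frac12D(2a,2b)\le\frac12\di{2a}\le\frac12-a$.
\end{proof}

\begin{lemma}\label{lem_linear}
We have $\tau(x)\ge x$ on $[0,\frac23]$, $\tau(x)\ge2x$ on $[0,\frac13]$, $\tau(x)\ge3x$ on $[0,\frac16]$, and $\tau(x)\ge\frac12$ on $[\frac16,\frac34]$.
\end{lemma}
\begin{proof}
The first bound is immediate for $x\le\frac12$. For $\frac12<x\le\frac23$, equation \eqref{eq_tau2} and induction give $\tau(x)=\frac12+\frac14\tau(4x-2)\ge x$. The second and third bounds follow in turn, as $\tau(x)=x+\frac12\tau(2x)$ on $[0,\frac12]$. The fourth holds on $[\frac14,\frac34]$ by \eqref{eq_tau2}, and on $[\frac16,\frac14]$ because there $\tau(x)=x+\frac12\tau(1-2x)\ge\frac12$.
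\end{proof}

\begin{lemma}\label{lem_pair}
If $a,b\ge0$, $a+b\le1$ and $a-b\le\frac13$, then $\tau(a)+\tau(b)\ge2a$.
\end{lemma}
\begin{proof}
Note that $a\le\frac23$. We use Lemma \ref{lem_linear} throughout; it deals with $a\le\frac13$ at once.

Let $\frac13<a\le\frac12$. If $b\ge\frac16$, then $\tau(a)$ and $\tau(b)$ are both at least $\frac12$. If $b<\frac16$, then $\tau(a)=\tau(1-a)\ge1-a$ and $\tau(b)\ge3b\ge3a-1$. Either way we are done.

Finally let $a>\frac12$, so that $\frac16<b<\frac12$. Put $a'=4a-2$. Then $\tau(a)=\frac12+\frac14\tau(a')$ and $2a=1+\frac12a'$. If $b\le\frac14$ then $a'\le\frac13$, so $\tau(a')\ge2a'$ and $\tau(b)\ge\frac12$, which suffices. If $b>\frac14$, put $b'=4b-1$, so that $\tau(b)=\frac12+\frac14\tau(b')$. The pair $(a',b')$ satisfies the hypotheses of the lemma, and by induction
\[
\tau(a)+\tau(b)=1+\tfrac14\bigl(\tau(a')+\tau(b')\bigr)\ge1+\tfrac12a'=2a.\qedhere
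\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_calc}]
For Part \ref{it_two}, let $a=\di u$ and $b=\di t$. Since $\rho(y)=y-y^2$ on $[0,1]$,
\[
\tfrac12\bigl(\rho(u+t)+\rho(u-t)\bigr)-\rho(u)
=\tfrac12\bigl(\rho(a+b)+\rho(|a-b|)\bigr)-\rho(a)=\max\{a,b\}-a-b^2.
\]
Adding this to the inequality of Lemma \ref{lem_midpoint} gives
\[
\kappa(u)-\tfrac12\bigl(\kappa(u+t)+\kappa(u-t)\bigr)\le b-b^2=\rho(t).
\]

Part \ref{it_far} is clear for $\alpha\ge\frac38$, as $\kappa\ge0$. Otherwise write $\alpha=(3-y)/8$, where $0<y\le\frac16$. Then $4\alpha(1-\alpha)=1-(1+y)^2/16$, while by Lemma \ref{lem_linear}
\[
\kappa(8\alpha)=\tau(y)-y+y^2\ge2y+y^2.
\]
The required bound follows.

We turn to Part \ref{it_near}. On $[\frac14,\frac12]$ we have $\rho(4x)=(4x-1)(2-4x)$, and so
\begin{equation}\label{eq_psi}
\Psi(x)=x+\tfrac12+\tfrac14\tau(4x).
\end{equation}
For $\frac13\le x\le\frac12$, Lemma \ref{lem_linear} gives $\tau(4x)=\tau(2-4x)\ge2-4x$, so $\Psi(x)\ge1$. Since $\Psi(1-x)=\Psi(x)$, we have $\Psi\ge1$ throughout $[\frac13,\frac23]$. As $\alpha+s\le\frac9{16}$, this settles the case $\alpha-s\ge\frac13$.

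If $\alpha-s<\frac13$, write $\alpha-s=(3-a)/8$ and $\alpha+s=(3+b)/8$. Then
\[
a>\tfrac13,\qquad a+b=16s\le1,\qquad a-b=6-16\alpha\le\tfrac13,
\]
and in particular $a,b\in[0,1]$. By \eqref{eq_psi} and \eqref{eq_tau1},
\[
\Psi\bigl((3+y)/8\bigr)=1+\tfrac18\bigl(y-|y|+\tau(y)\bigr)\qquad(|y|\le1).
\]
Hence $\Psi(\alpha-s)+\Psi(\alpha+s)=2+\frac18\bigl(\tau(a)+\tau(b)-2a\bigr)$, which is at least $2$ by Lemma \ref{lem_pair}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
Theorem \ref{thm_main} gives $m>\frac{31}{48}2^n$. By \eqref{eq_down}, \eqref{eq_colex} and the bound $\tau\le\frac23$,
\[
||\I(m)||\ge\frac{nm}2-\frac{2^n}3>m\Bigl(\frac n2-\frac{16}{31}\Bigr).\qedhere
\]
\end{proof}

\section{Stability independent of the dimension}\label{sec_stability}
The factor $m/2^n$ in Eccles's theorem arises when he applies Harris's lemma in the whole of $\Pow(n)$. We follow his argument, but apply that lemma inside a subcube with fewer than $2m$ points.

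The down-compression $d_i$ replaces each $B\in\B$ by $B-i$, provided that $B-i\notin\B$. Let $d=d_n\cdots d_1$. This operation preserves the number of sets, and $\B'\subseteq\B$ implies $d(\B')\subseteq d(\B)$. Call $B\in\B$ \emph{fixed} if none of the $n$ steps moves it, and \emph{full} if $B-i\in\B$ for all $i\in B$. We quote Lemmas 4.1--4.4 and 4.9 of \cite{Ecc}, numbered as in the arXiv version. The first part goes back to Reimer \cite{Rei}.

\begin{lemma}[Eccles]\label{lem_eccles}
Let $\B$ be a simply rooted family of $m$ sets, and put $\Delta=||\I(m)||+m-||\B||$.
\begin{enumerate}
\item The family $d(\B)$ is a down-set, and each set of $\B$ loses at most one element in the course of the compressions.
\item At most $\Delta$ sets of $\B$ are fixed, and at most $\Delta$ are full.
\item If $\B$ is the union of simply rooted families $\B_1$ and $\B_2$, and $b$ of its sets are fixed or full, then $|d(\B_1)\cap d(\B_2)|\le b+|\B_1\cap\B_2|$.
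\end{enumerate}
\end{lemma}

The subcube is supplied by the main theorem of \cite{EKL}.

\begin{theorem}[Ellis, Keller and Lifshitz]\label{thm_EKL}
There is an absolute constant $C>0$ such that, for each $\F\subseteq\Pow(n)$ with $|\F|=m$, some automorphism $\phi$ of the cube graph satisfies
\[
|\F\triangle\phi(\I(m))|\le C2^n\bigl(\partial(\F)-\partial(\I(m))\bigr).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_stability}]
We show that $c=\min\{\frac1{96},\frac1{4C}\}$ works. Deleting $\emptyset$ from $\B$ changes neither $||\B||$ nor $M$, and the claimed bound increases with $m$, so we may assume that $\emptyset\notin\B$. With $\Delta$ as in Lemma \ref{lem_eccles}, we must prove that $\Delta\ge c(m-M)$. As $\Delta\ge0$, we may assume that $m>M$ and that $C\Delta\le(m-M)/4$.

Take the least $t$ with $|\B_{[t]}|\ge(m-M)/2$, so that $|\B_{[t]}|<(m+M)/2$. Let $\B_1=\B_{[t]}$ and $\B_2=\B_{[n]\setminus[t]}$. These families are simply rooted and their union is $\B$. Each has at least $(m-M)/2$ sets, and one has at least $m/2$. A set in both has two roots, and so is full. By Lemma \ref{lem_eccles}, the down-sets $\D_1=d(\B_1)$ and $\D_2=d(\B_2)$ therefore satisfy
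\[
|\D_1\cap\D_2|\le3\Delta.
\]

Both are contained in the down-set $\D=d(\B)$, and $||\D||\ge||\B||-m=||\I(m)||-\Delta$. By \eqref{eq_down} and Theorem \ref{thm_EKL}, some $\phi$ has $|\D\triangle\phi(\I(m))|\le2C\Delta$. The two families have equal size, so $|\D\setminus\phi(\I(m))|\le C\Delta$. Now $\phi(\I(m))$ lies in a subcube $\mathcal Q$ with $|\mathcal Q|<2m$, and each $\D_j$ has at most $C\Delta\le(m-M)/4$ sets outside $\mathcal Q$. The families $\D_j\cap\mathcal Q$ are down-sets of $\mathcal Q$, so Harris's lemma \cite{Har} gives
\[
\frac m4\cdot\frac{m-M}4\le|\D_1\cap\mathcal Q|\,|\D_2\cap\mathcal Q|\le|\mathcal Q|\,|\D_1\cap\D_2|\le6m\Delta.
\]
Thus $\Delta\ge(m-M)/96$.
\end{proof}

Finally we show that $c\le\frac23$. Writing $13$ for $\{1,3\}$ and so on, let
\[
\B=\{1,\ 2,\ 12,\ 13,\ 24,\ 123,\ 124\}.
\]
The sets rooted at $1$ are $1$, $12$, $13$ and $123$. Those rooted at $2$ are $2$, $12$, $24$ and $124$, and no set has any other root. So $\B$ is simply rooted, with $m=7$ and $M=4$. But $||\I(7)||=9$, and
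\[
||\B||=14=||\I(m)||+m-\tfrac23(m-M)>||\I(m)||+M.
\]
This disproves Conjecture 1 of \cite{Ecc}. Taking the product of $\B$ with a power set on new elements gives arbitrarily large examples with the same ratio $\frac23$.

\section{Further Work}\label{sec_further}
We expect that the examples in Section \ref{sec_state} mark the true limit of Theorem \ref{thm_iso}.

\begin{conjecture}\label{con_third}
Theorem \ref{thm_iso} holds for all $\F$ with $\frac13\le\mu(\F)\le\frac12$.
\end{conjecture}

This would give the union-closed conjecture for $|\A|\ge2^n/3$. By Corollary \ref{cor_even} it is true for antipodal families; the difficulty lies with families which are nearly, but not exactly, antipodal. The threshold $\frac13$ would also follow from the conjecture in \cite{BaBoEc} that $||\B||\le||\I(m)||+\max_i\deg_\B(i)$ for simply rooted $\B$. Our seven-set example satisfies that inequality with equality, and we have not settled it.

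To go below $\frac13$, one would have to use more about union-closed families than Lemma \ref{lem_upper}. The natural aim is to treat every positive density once $n$ is large, but this is equivalent to the whole conjecture. For if $\mathcal C\subseteq\Pow(k)$ is a counterexample, then for every $n\ge k$ so is
\[
\{\emptyset\}\cup\{C\cup S:\emptyset\ne C\in\mathcal C,\ S\subseteq[n]\setminus[k]\},
\]
and the density of this family exceeds $2^{-k}$.

\end{document}
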